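\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Finsler Liouville equation in cones: a short proof]{A short proof of the classification for the Finsler $N$-Laplacian Liouville equation in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Gui and Luo classified the finite mass solutions of $-\Delta^H_Nu=e^u$ in an open convex cone of $\R^N$ under the Neumann condition. We give a short proof of their theorem that works directly with the weak formulation. Apart from basic calculus in Sobolev spaces, it uses only the Brunn--Minkowski and Sobolev--Poincar\'e inequalities. It needs no elliptic regularity theory, no pointwise asymptotics at infinity, no approximation of the cone, and no description of isoperimetric sets. The main step is a bound on the total mass, obtained by averaging in the logarithm of the radius. The proof applies to every gauge $H$, with no assumption of smoothness or strict convexity.
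\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Liouville equation; Finsler $N$-Laplacian; convex cones; classification of solutions; mass quantization; Pohozaev type inequality.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\geq2$ and let $\cC\subseteq\R^N$ be a nonempty open convex cone with vertex at the origin. This paper deals with the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta^H_Nu=e^u &&\text{in }\cC,\\
&\langle a(\nabla u),\nu\rangle=0 &&\text{on }\partial\cC,\\
&\textstyle\int_{\cC}e^u\dd x<+\infty,
\end{aligned}\right.
\end{equation}
where $\Delta^H_Nu=\operatorname{div}a(\nabla u)$ and $a=\nabla(H^N/N)$. Here $H$ is a \emph{gauge}: a convex function on $\R^N$, positively homogeneous of degree one and positive away from the origin. It need not be even. Its reflected dual is
\[
\widehat H_0(x):=\max_{H(\xi)=1}\langle -x,\xi\rangle .
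\]
We choose coordinates in which $\cC=\R^k\times\widetilde{\cC}$, where $0\leq k\leq N$ and the cone $\widetilde{\cC}\subset\R^{N-k}$ contains no line.

As in \cite{DGL}, a \emph{solution} of \eqref{eq} is a function $u\in W^{1,N}_{loc}(\overline{\cC})$ with $e^u\in L^1(\cC)$ such that the field $X=a(\nabla u)$ satisfies
\begin{equation}\label{weak}
\int_{\cC}\langle X,\nabla\psi\rangle\dd x=\int_{\cC}e^u\psi\dd x
\end{equation}
for all compactly supported $\psi\in W^{1,N}(\R^N)\cap L^\infty(\R^N)$. By the homogeneity and convexity of $H$, we have almost everywhere
\begin{equation}\label{X}
\langle X,\nabla u\rangle=H^N(\nabla u),\qquad
\langle X,\xi\rangle\leq H^{N-1}(\nabla u)H(\xi)\quad\text{for all }\xi\in\R^N.
\end{equation}
These conditions say exactly that $X$ is a subgradient of $H^N/N$ at $\nabla u$, and they are all we shall use about $X$. If $H$ is not differentiable away from the origin, we therefore call $u$ a solution when \eqref{weak} holds for some measurable field $X$ satisfying \eqref{X}.

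\medskip

For the Laplacian in $\R^2$, the solutions were classified by Chen and Li \cite{CL} with moving planes. Chanillo and Kiessling \cite{CK} gave a proof that plays the isoperimetric inequality against the Pohozaev identity. This idea goes back to Lions \cite{L}, and was developed for quasilinear equations in bounded domains in \cite{KP,DPV}. Esposito \cite{E} used it for the $N$-Laplacian in $\R^N$, and Ciraolo and Li \cite{CL2} for the Finsler $N$-Laplacian in $\R^N$. Dai, Gui and Luo \cite{DGL} treated all convex cones, which gave the analogue for $p=N$ of the theorem of Ciraolo, Figalli and Roncoroni \cite{CFR}.

The proofs in \cite{E,CL2,DGL} first determine the pointwise behavior of $u$ and $\nabla u$ at infinity. In \cite{DGL} this involves Brezis--Merle and Harnack estimates, barriers, $C^{1,\theta}$ compactness and a Liouville theorem. That paper then proves second-order regularity up to $\partial\cC$ by approximation, and appeals to the equality case of the isoperimetric inequality.

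Two recent papers offer other routes in the whole space. Ciraolo, Esposito and Li \cite{CEL} reprove the Euclidean theorem with a $P$-function, starting from second-order regularity and the known asymptotics. Liu, Tang and Wang \cite{LTW} allow a variable coefficient and an even, uniformly convex $C^2$ norm. They replace pointwise asymptotics by convergence along a sequence of dilations, which they obtain from $C^1$ estimates and comparison with anisotropic $N$-harmonic functions. We know of no proof for general cones other than that of \cite{DGL}.

\subsection{Main results}
We give an elementary and self-contained proof of the following theorem.

\begin{thm}\label{main}
Let $N\geq2$, let $\cC=\R^k\times\widetilde{\cC}$ be as above, and let $H$ be any gauge. The solutions of \eqref{eq} are exactly the functions
\begin{equation}\label{bubble}
u(x)=\ln\frac{c_N\lambda^N}{\Big(1+\big(\lambda\widehat H_0(x-x_0)\big)^{\frac N{N-1}}\Big)^N},
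\qquad c_N:=N\Big(\frac{N^2}{N-1}\Big)^{N-1},
\end{equation}
with $\lambda>0$ and $x_0\in\R^k\times\{0_{\R^{N-k}}\}$. In particular, $x_0$ is arbitrary if $k=N$, and $x_0=0$ if $k=0$.
\end{thm}

\begin{rem}
When $H\in C^2(\R^N\setminus\{0\})$ is uniformly elliptic, this is \cite[Theorem 1.1]{DGL}. Our proof has no use for these hypotheses, so it also covers the $\ell^p$ norms, $1\leq p\leq\infty$, and crystalline gauges.
\end{rem}

We keep the classical plan of bounding the mass $m=\int_{\cC}e^u\dd x$ from both sides and then examining equality. There are three steps.

\smallskip

The first is the isoperimetric lower bound for $m$. It is Ding's lemma \cite[Lemma 1.1]{CL}, in the form used in \cite{E,CL2,DGL}. We work with truncations instead of level surfaces, in the manner of Talenti \cite{T}. The same computation then shows that $u$ is bounded above.

\smallskip

The second step, the upper bound for $m$, contains the main simplification. We test the equation with a truncated logarithm $\eta$, and with $\eta$ times the difference between $u$ and a dilate of $u$. The latter is the usual inner variation; dilations preserve $\cC$, so $\partial\cC$ never appears. Together with an energy estimate, the first test function shows that a certain nonnegative quantity has vanishing average in the variable $\ln\widehat H_0$. This is enough to evaluate the Pohozaev type inequality given by the second. Logarithmic capacity is also used to relate mass and decay in \cite{CMR,Cai,LTW}. The oscillation bound behind our energy estimate is a simple form of the known estimates for equations with $L^1$ data \cite{BG,DHM}.

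\smallskip

Finally, equality shows that a function of $u$ is $1$-Lipschitz with respect to $\widehat H_0$ and has the same distribution function as $\widehat H_0$. Comparing volumes identifies it at once. The passage to a Lipschitz function is in the spirit of Brothers and Ziemer \cite{BZ}.

\medskip

Section 2 fixes notation and states the two inequalities we use. Section 3 contains the lower bound for the mass, Section 4 the energy estimate, and Section 5 the upper bound. Theorem \ref{main} is proved in Section 6. Appendix \ref{app} derives the isoperimetric inequality from the Brunn--Minkowski inequality.

The letter $C$ stands for positive constants that may depend on $N$, $H$, $\cC$ and $u$, but never on a radius.

\section{Preliminaries}
We write $|E|$ for Lebesgue measure and set
\[
\rho:=\widehat H_0,\qquad \cC_r:=\{x\in\cC:\rho(x)<r\},\qquad \omega:=|\cC_1|,\qquad m_*:=c_N\omega .
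\]
Both $H$ and $\rho$ are Lipschitz and comparable to the Euclidean norm. We have
\begin{equation}\label{dual}
-\langle x,\xi\rangle\leq\rho(x)H(\xi),\qquad\text{and}\qquad
\langle x,\nabla\rho\rangle=\rho,\quad H(-\nabla\rho)=1\quad\text{a.e.}
\end{equation}
The last identity holds because, where $\rho$ is differentiable, $-\nabla\rho$ is the maximizer in its definition. From \eqref{X} and Young's inequality,
\begin{equation}\label{convex}
|X|\leq CH^{N-1}(\nabla u),\qquad
\langle X,\xi-\nabla u\rangle\leq\frac1N\big(H^N(\xi)-H^N(\nabla u)\big).
\end{equation}

Since $\cC$ is convex, Sobolev functions on $\cC$ extend to $\R^N$. Hence \eqref{weak} holds for every bounded $\psi\in W^{1,N}(\cC)$ with bounded support. Once $u$ is known to be bounded above, truncation shows that $\psi$ may be unbounded. We use the cut-off functions
\[
\zeta_r:=\min\{1,(2-\rho/r)^+\},
\]
which equal $1$ in $\cC_r$, vanish in $\cC\setminus\cC_{2r}$, and satisfy $|\nabla\zeta_r|\leq C/r$.

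The first lemma is the Sobolev--Poincar\'e inequality on the bounded convex domain $\cC_1$, rescaled to $\cC_r=r\cC_1$; see for instance \cite{AF}.

\begin{lem}\label{SP}
Let $1\leq p<\infty$. If $f\in W^{1,N}(\cC_r)$ has mean zero, then
\[
\int_{\cC_r}|f|^p\dd x\leq C_p\,r^N\Big(\int_{\cC_r}|\nabla f|^N\dd x\Big)^{p/N},
\]
where $C_p$ does not depend on $r$ or $f$.
\end{lem}

The second is a functional form of the isoperimetric inequality in convex cones \cite{LP}, \cite[Theorem 1.3]{CRS}. A proof is given in Appendix \ref{app}.

\begin{lem}\label{iso}
If $f\in W^{1,1}(\cC)$ and $f\geq0$, then
\[
\int_{\cC}H(\nabla f)\dd x\geq N\omega^{\frac1N}\int_0^\infty\big|\{x\in\cC:f(x)>t\}\big|^{\frac{N-1}N}\dd t .
\]
\end{lem}

\section{Lower bound for the total mass by the isoperimetric inequality}
From now on $u$ is a solution of \eqref{eq}, with mass $m:=\int_{\cC}e^u\dd x$ and essential supremum $t_0\leq+\infty$. Let $\Omega_t:=\{x\in\cC:u(x)>t\}$ and
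\[
M(t):=\int_{\Omega_t}e^u\dd x,\qquad V(t):=|\Omega_t|\leq me^{-t},\qquad P(t):=N\omega^{\frac1N}V(t)^{\frac{N-1}N}.
\]

\begin{lem}\label{level}
For every Borel function $g\geq0$ on $\R$,
\begin{align}
\int_{\cC}g(u)H^N(\nabla u)\dd x&=\int_{\R}g(t)M(t)\dd t,\label{levN}\\
\int_{\cC}g(u)H(\nabla u)\dd x&\geq\int_{\R}g(t)P(t)\dd t.\label{lev1}
\end{align}
\end{lem}

\begin{proof}
Fix $s\in\R$. We first show that $X\in L^1(\Omega_s)$. Put $h:=e^{-(u-s)^+/(N-1)}$ and, for $r\geq1$, let $I_r:=\int_{\Omega_s}\zeta_r^{N-1}H^{N-1}(\nabla u)\dd x<\infty$. Testing with $\zeta_r^N(1-h)$ gives
\[
\frac1{N-1}\int_{\Omega_s}\zeta_r^N\,h\,H^N(\nabla u)\dd x\leq m+CI_r .
\]
Since $\int_{\Omega_s}h^{1-N}\dd x\leq me^{-s}$, H\"older's inequality yields $I_r\leq Ce^{-s/N}(1+I_r)^{\frac{N-1}N}$. So $I_r$ stays bounded as $r\to\infty$, and $X\in L^1(\Omega_s)$ by \eqref{convex}.

Now let $t>s$ and $f:=\min\{(u-s)^+,t-s\}$. Test with $\zeta_rf$ and let $r\to\infty$. The term containing $\nabla\zeta_r$ is $O(1/r)$, so
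\[
\int_{\{s<u<t\}}H^N(\nabla u)\dd x=\int_{\cC}e^uf\dd x=\int_s^tM(\tau)\dd\tau .
\]
As $V(s)<\infty$, it follows that $f\in W^{1,1}(\cC)$, and Lemma \ref{iso} gives
\[
\int_{\{s<u<t\}}H(\nabla u)\dd x\geq\int_s^tP(\tau)\dd\tau .
\]
Both assertions compare locally finite Borel measures on $\R$. We have proved them on bounded open intervals, and this suffices.
\end{proof}

\begin{prop}\label{lower}
We have $t_0<+\infty$ and $m\geq m_*$. Suppose that $m=m_*$, and define
\begin{equation}\label{R}
\lambda:=\Big(\frac{e^{t_0}}{c_N}\Big)^{\frac1N},\qquad
R(t):=\frac1\lambda\Big(e^{\frac{t_0-t}N}-1\Big)^{\frac{N-1}N}\quad\text{for }t<t_0.
\end{equation}
Then $V(t)=\omega R(t)^N$ for all $t<t_0$. Moreover, $u<t_0$ and $|R'(u)|H(\nabla u)=1$ a.e.\ in $\cC$.
\end{prop}

\begin{proof}
For $t<t_0$ set
\[
Y(t):=\int_t^\infty e^\tau V(\tau)\dd\tau=M(t)-e^tV(t),\qquad
\Theta(t):=M(t)^{\frac N{N-1}}-m_*^{\frac1{N-1}}Y(t).
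\]
We claim that $\Theta$ is nonincreasing. On $(-\infty,t_0)$ define the positive functions $q:=(M/P)^{\frac1{N-1}}$ and $g:=e^tM^{\frac1{N-1}}q^{-N}$. They satisfy
\[
gM=gq^{N-1}P=e^tP^{\frac N{N-1}}=\frac{N-1}N\,m_*^{\frac1{N-1}}e^tV .
\]
By Young's inequality, the function
\[
\delta:=g(u)\Big(H^N(\nabla u)+(N-1)q(u)^N-Nq(u)^{N-1}H(\nabla u)\Big)
\]
is nonnegative on $\{u<t_0\}$, and it vanishes only where $H(\nabla u)=q(u)$. Integrate it over $E:=\{s<u\leq t\}$, where $s<t<t_0$. Using \eqref{levN} for the first term and \eqref{lev1} for the third, we get
\[
\frac1{N-1}\int_E\delta\dd x\leq\int_Ee^uM(u)^{\frac1{N-1}}\dd x-\frac{N-1}N\,m_*^{\frac1{N-1}}\big(Y(s)-Y(t)\big).
\]
Let $u^*(\ell):=\min\{\tau:M(\tau)\leq\ell\}$, $0<\ell<m$, be the decreasing rearrangement of $u$ with respect to the measure $e^u\dd x$. Then $M(u^*(\ell))\leq\ell$, and $s<u^*(\ell)\leq t$ exactly when $M(t)\leq\ell<M(s)$. So the integral on the right is at most $\int_{M(t)}^{M(s)}\ell^{\frac1{N-1}}\dd\ell$. Therefore
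\begin{equation}\label{mono}
0\leq\int_{\{s<u\leq t\}}\delta\dd x\leq\frac{(N-1)^2}N\big(\Theta(s)-\Theta(t)\big),
\end{equation}
which proves the claim.

Since $Y(t)\to0$ as $t\uparrow t_0$, we deduce that $\Theta\geq0$. As $t\to-\infty$, both $M$ and $Y$ tend to $m$, and hence $m\geq m_*$. Next, the function $y:=(Y/m_*)^{1/N}$ is positive and locally Lipschitz on $(-\infty,t_0)$, and it tends to $0$ as $t\uparrow t_0$. Because $M=Y-Y'$ a.e., the inequality $\Theta\geq0$ reads
\begin{equation}\label{ode}
M\geq m_*y^{N-1},\qquad\text{that is,}\qquad Ny'\leq y-1\quad\text{a.e.}
\end{equation}
If $t_0=+\infty$, then $y'\leq-\frac1{2N}$ for a.e.\ large $t$, contradicting $y>0$. Thus $t_0<+\infty$.

Suppose now that $m=m_*$. Then $\Theta\equiv0$, so \eqref{mono} gives $H(\nabla u)=q(u)$ a.e.\ in $\{u<t_0\}$. Equality also holds in \eqref{ode}, whence $y(t)=1-e^{(t-t_0)/N}$. It follows that
\[
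V=e^{-t}(M-Y)=m_*e^{-t}y^{N-1}(1-y)=\omega R^N,\qquad
q=\frac{N^2}{N-1}\,\frac yR=-\frac1{R'} .
\]
Finally, $V(t)\to0$ as $t\uparrow t_0$, so $u<t_0$ a.e.
\end{proof}

\section{Sharp energy estimate at infinity}
We use polar coordinates $x=r\theta$ with $\theta\in\Sigma:=\cC\cap\{\rho=1\}$. Then $\mathrm{d}x=N\omega\,r^{N-1}\dd r\dd\sigma(\theta)$ for a probability measure $\sigma$ on $\Sigma$. The mean $\overline u(r):=\int_\Sigma u(r\theta)\dd\sigma$ is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{mean}
\overline u\,'(r)=\int_\Sigma\langle\theta,\nabla u(r\theta)\rangle\dd\sigma\quad\text{for a.e. }r.
\end{equation}
The following estimate is our substitute for asymptotic analysis. What matters is that the coefficient of $\overline u$ is exactly $-m$.

\begin{prop}\label{energy}
There are radii $r_j\to+\infty$ such that
\[
\int_{\cC_{r_j}}H^N(\nabla u)\dd x\leq C-m\,\overline u(r_j).
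\]
\end{prop}

\begin{proof}
Let $\Phi(s):=\int_0^s(1+|\tau|)^{-2/3}\dd\tau$. Then $(\Phi')^N\in L^1(\R)$ and $|s|\leq(1+|\Phi(s)|)^3$. Given $L\geq1$, choose $b\leq t_0$ such that $\Phi(u-b)$ has mean zero on $\cC_{2L}$; this is possible by the intermediate value theorem. By \eqref{levN},
\[
\int_{\cC}|\nabla\Phi(u-b)|^N\dd x\leq Cm\int_{\R}(\Phi')^N\dd s\leq C .
\]
Lemma \ref{SP} with $p=3N$ now gives
\begin{equation}\label{osc}
\int_{\cC_{2L}}|u-b|^N\dd x\leq CL^N,
\end{equation}
with $C$ independent of $L$.

Test the equation with $\zeta_L^N(b-u)^+$. The right-hand side of \eqref{weak} is nonnegative, so
\[
\int_{\{u<b\}}\zeta_L^NH^N(\nabla u)\dd x\leq\frac CL\int_{\{u<b\}\cap\cC_{2L}}\zeta_L^{N-1}H^{N-1}(\nabla u)\,|u-b|\dd x .
\]
By H\"older's inequality and \eqref{osc}, the left-hand side is at most $C$. On the remaining set, \eqref{levN} gives
\[
\int_{\{u\geq b\}}H^N(\nabla u)\dd x=\int_b^{t_0}M(t)\dd t\leq m(t_0-b).
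\]
Thus $\int_{\cC_L}H^N(\nabla u)\dd x\leq C-mb$. By \eqref{osc} again, $|\overline u(r)-b|\leq C$ for some $r\in(L/2,L)$. The assertion follows on letting $L\to+\infty$.
\end{proof}

\section{Quantization of the total mass by a Pohozaev type inequality}
Define $\beta>0$ by $m=N\omega\beta^{N-1}$. Then $m\leq m_*$ is equivalent to $\beta\leq\frac{N^2}{N-1}$. Consider the three functions
\[
A:=-\rho^{N-1}\langle X,\nabla\rho\rangle,\qquad B:=-\langle x,\nabla u\rangle,\qquad Q:=\rho\,H(\nabla u).
\]
For the function $-\beta\ln\rho$ they would equal $\beta^{N-1}$, $\beta$ and $\beta$. By \eqref{X}, \eqref{dual} and \eqref{convex}, there is a constant $\Lambda$ such that, almost everywhere,
\begin{equation}\label{K}
Q\geq0,\qquad-\Lambda Q^{N-1}\leq A\leq Q^{N-1},\qquad-\Lambda Q\leq B\leq Q .
\end{equation}
For $r>1$ let $T_r:=\{x\in\cC:1<\rho(x)<r\}$, and introduce the logarithmic average
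\[
[f]_r:=\frac1{N\omega\ln r}\int_{T_r}f\rho^{-N}\dd x,\qquad\text{so that }[1]_r=1 .
\]

\begin{lem}\label{avg}
With the radii $r_j$ of Proposition \ref{energy},
\begin{align}
[A]_r&\to\beta^{N-1}&&\text{as }r\to+\infty,\label{a1}\\
[Q^N]_{r_j}&\leq\beta^{N-1}[B]_{r_j}+o(1)&&\text{as }j\to+\infty,\label{a2}\\
\big[AB-\tfrac1NQ^N\big]_r&\leq N\beta^{N-1}&&\text{for all }r>1.\label{a3}
\end{align}
\end{lem}

\begin{proof}
Let $\eta:=\min\{\ln r,(\ln(r/\rho))^+\}$. In $T_r$ we have $\langle X,\nabla\eta\rangle=A\rho^{-N}$ and $\langle x,\nabla\eta\rangle=-1$, while $\nabla\eta=0$ a.e.\ elsewhere. Testing with $\eta$ gives
\[
N\omega\,[A]_r=\int_{\cC}\frac{\eta}{\ln r}\,e^u\dd x\longrightarrow m
\]
by dominated convergence. This is \eqref{a1}. By \eqref{mean}, $[B]_r=(\overline u(1)-\overline u(r))/\ln r$, so \eqref{a2} follows from Proposition \ref{energy}.

To prove \eqref{a3}, let $u_\eps(x):=u(e^\eps x)$ for $\eps>0$, and test with $\eta(u_\eps-u)$. Using \eqref{convex} with $\xi=\nabla u_\eps$, and then a change of variables, we find
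\begin{align*}
\int_{\cC}\eta e^u(u_\eps-u)\dd x-\int_{T_r}(u_\eps-u)A\rho^{-N}\dd x
&=\int_{\cC}\eta\,\langle X,\nabla u_\eps-\nabla u\rangle\dd x\\
&\leq\frac1N\int_{\cC}\eta\big(H^N(\nabla u_\eps)-H^N(\nabla u)\big)\dd x\\
&=\frac1N\int_{\cC}\big(\eta(e^{-\eps}x)-\eta(x)\big)H^N(\nabla u)\dd x .
\end{align*}
Divide by $\eps$ and let $\eps\downarrow0$. Since dilations act continuously on $L^N$,
\[
\frac{u_\eps-u}\eps=-\frac1\eps\int_0^\eps B(e^\tau\,\cdot\,)\dd\tau\longrightarrow-B\quad\text{in }L^N(\cC_r).
\]
The quotient $(\eta(e^{-\eps}x)-\eta(x))/\eps$ takes values in $[0,1]$, vanishes outside $\cC_{e^\eps r}$, and tends a.e.\ to the indicator function of $T_r$. Hence
\[
\int_{T_r}\Big(AB-\frac1NQ^N\Big)\rho^{-N}\dd x\leq-\int_{\cC}\eta\,\langle x,\nabla e^u\rangle\dd x
=N\int_{\cC}\eta e^u\dd x-\int_{T_r}e^u\dd x .
\]
The last equality is an integration by parts along rays, valid because $e^u$ is bounded. The right-hand side is at most $Nm\ln r$, which proves \eqref{a3}.
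\end{proof}

\begin{prop}\label{quant}
Every solution of \eqref{eq} has mass $m=m_*$.
\end{prop}

\begin{proof}
Set $F:=AB-\frac1NQ^N$ and
\begin{align*}
D&:=Q^N-\beta A-\beta^{N-1}B+\beta^N\\
&\phantom{:}=(Q^{N-1}-\beta^{N-1})(Q-\beta)+\beta(Q^{N-1}-A)+\beta^{N-1}(Q-B).
\end{align*}
The second expression and \eqref{K} show that $D\geq0$. The first expression, with \eqref{a1} and \eqref{a2}, then shows that $[D]_{r_j}\to0$.

Regard $F$ and $D$ as polynomials in $(A,B,Q)$ on the closed subset of $\R^3$ defined by \eqref{K}. On this set, $D$ vanishes only at the point $(\beta^{N-1},\beta,\beta)$, where $F=\frac{N-1}N\beta^N$. Moreover, $D\geq|Q-\beta|^N$ and $|F|\leq CQ^N$. By compactness, $D$ is bounded below by a positive multiple of $1+Q^N$ outside any neighborhood of that point. So for every $\eps>0$ there is a constant $C_\eps$ such that
\[
F\geq\frac{N-1}N\beta^N-\eps-C_\eps D .
\]
Take the average $[\,\cdot\,]_{r_j}$ and apply \eqref{a3}. Letting $j\to+\infty$ and then $\eps\to0$, we obtain
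\[
\frac{N-1}N\beta^N\leq N\beta^{N-1}.
\]
Thus $m\leq m_*$. The opposite inequality is in Proposition \ref{lower}.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a solution, and put $\phi:=R(u)$ with $R$ as in \eqref{R}. The function $R$ is a smooth decreasing bijection from $(-\infty,t_0)$ onto $(0,\infty)$. By Propositions \ref{lower} and \ref{quant},
\begin{equation}\label{vol}
|\{\phi<r\}|=\omega r^N\qquad\text{for all }r>0 .
\end{equation}
Each truncation $\phi_n:=\min\{\max\{\phi,1/n\},n\}$ is a Lipschitz function of $u$, and the same propositions give $H(-\nabla\phi_n)\leq1$ a.e. By \eqref{dual}, $\langle z,\nabla\phi_n\rangle\leq\rho(z)$ for all $z\in\R^N$. Since $\cC$ is convex, letting $n\to\infty$ shows that $\phi$ has a Lipschitz representative on $\overline{\cC}$, with $\phi(x')-\phi(x)\leq\rho(x'-x)$. As $\overline{\cC}+\cC\subseteq\cC$, it follows that
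\begin{equation}\label{incl}
x+\cC_r\subseteq\{x'\in\cC:\phi(x')<\phi(x)+r\}\qquad\text{for all }x\in\overline{\cC},\ r>0 .
\end{equation}

The set $\{\phi<1\}$ is bounded. Otherwise, by \eqref{incl}, the set $\{\phi<2\}$ would contain infinitely many disjoint translates of $\cC_1$, contradicting \eqref{vol}. Since $\inf\phi=0$ by \eqref{vol}, there is a point $x_0\in\overline{\cC}$ with $\phi(x_0)=0$.

For $x=x_0$, both sides of \eqref{incl} have measure $\omega r^N$. So they agree up to a null set for every $r>0$. Consequently
\[
\overline{\cC}=x_0+\overline{\cC}\qquad\text{and}\qquad\phi(x)=\rho(x-x_0)\quad\text{in }\cC .
\]
The first identity gives $\pm x_0\in\overline{\cC}$, hence $\cC+\R x_0\subseteq\cC$. Since $\widetilde{\cC}$ contains no line, $x_0\in\R^k\times\{0_{\R^{N-k}}\}$. The second identity says that $R(u(x))=\widehat H_0(x-x_0)$, and solving for $u$ gives \eqref{bubble}.

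Conversely, let $u$ be given by \eqref{bubble}. By the invariances of the problem we may take $\lambda=1$ and $x_0=0$. Then $e^u\in L^1(\cC)$, and by \eqref{dual} the field
\[
X=-\frac{c_N}N\Big(1+\rho^{\frac N{N-1}}\Big)^{1-N}x
\]
satisfies \eqref{X}. It is Lipschitz, it is tangent to $\partial\cC$, and $-\operatorname{div}X=e^u$. Hence \eqref{weak} holds.
\end{proof}

\appendix
\section{The isoperimetric inequality in convex cones}\label{app}
For completeness we prove Lemma \ref{iso} by the classical argument; compare \cite{LP}. The Brunn--Minkowski inequality \cite{G} states that
\[
|E+E'|^{\frac1N}\geq|E|^{\frac1N}+|E'|^{\frac1N}
\]
for nonempty bounded open sets $E,E'\subset\R^N$.

\begin{proof}[Proof of Lemma \ref{iso}]
Assume first that $0\leq f\in C^1_c(\R^N)$. For $0<\eps<1$ put $f_\eps(x):=\sup_{z\in\cC_\eps}f(x-z)$. These functions are supported in a fixed bounded set. By Taylor's formula and \eqref{dual},
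\[
f_\eps\leq f+\eps H(\nabla f)+o(\eps)\qquad\text{uniformly as }\eps\to0.
\]
For $t>0$ let $E_t:=\cC\cap\{f>t\}$. Since $\cC+\cC\subseteq\cC$, we have $E_t+\cC_\eps\subseteq\cC\cap\{f_\eps>t\}$. The Brunn--Minkowski inequality therefore gives
\[
|\cC\cap\{f_\eps>t\}|\geq|E_t|+\eps N\omega^{\frac1N}|E_t|^{\frac{N-1}N},
\]
and this is trivially true if $E_t$ is empty. Integrating over $t>0$, dividing by $\eps$ and letting $\eps\to0$ proves the lemma for such $f$.

A general nonnegative $f\in W^{1,1}(\cC)$ is the limit, in $W^{1,1}(\cC)$ and a.e., of nonnegative functions $f_n\in C^1_c(\R^N)$. For each $t>0$ we have $|\cC\cap\{f>t\}|\leq\liminf_n|\cC\cap\{f_n>t\}|$, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
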